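\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\S{\mathfrak{S}}
\def\A{\mathcal{A}}
\def\s{\mathbf{s}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\U{\mathrm{U}}
\def\D{\mathrm{D}}
\def\Lb{\mathrm{L}_b}
\def\Lr{\mathrm{L}_r}
\def\Ly{\mathrm{L}_y}
\def\oC{\overline{C}}
\def\oB{\overline{B}}
\def\exc{\operatorname{\mathsf{exc}}}
\def\fix{\operatorname{\mathsf{fix}}}
\def\cpk{\operatorname{\mathsf{cpk}}}
\def\cda{\operatorname{\mathsf{cda}}}
\def\cdd{\operatorname{\mathsf{cdd}}}
\def\cyc{\operatorname{\mathsf{cyc}}}
\def\inv{\operatorname{\mathsf{inv}}}
\def\dep{\operatorname{\mathsf{dep}}}
\def\nest{\operatorname{\mathsf{nest}}}
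\def\cros{\operatorname{\mathsf{cros}}}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\newcommand{\br}[2]{\langle #1\mid #2\rangle}

\begin{document}
\title[Excedances and Hecke algebra traces]{Eulerian polynomials, excedances and\\ Hecke algebra traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Mao and Zeng proved cycle analogues of Stembridge's identity in which a permutation is weighted either by its crossings and nestings or by its cycles. We prove their formulae with the weight given by an arbitrary trace of the Iwahori--Hecke algebra. The two earlier weights come from a linear character and from the case $q=1$. As a consequence, excedance polynomials have nonnegative $\gamma$-expansions on every conjugacy class of $GL_n(\mathbb F_q)$, with analogues in types B and D. We evaluate the sums involved for all irreducible characters of type A. For the Ocneanu trace we obtain a $q$-analogue of Deb's continued fraction. Finally, we determine exactly when the formula holds for the plain product of the two earlier weights: apart from degenerate cases, it fails for the first time at $n=8$.
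\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Eulerian polynomial $A_n(t)=\sum_{\sigma\in\S_n}t^{\exc\sigma}$ counts the permutations of $[n]=\{1,\dots,n\}$ by their \emph{excedances}, the indices $i$ with $\sigma(i)>i$. If $P_n(x)$ counts them by interior peaks, then Stembridge's identity \cite{St} reads
\begin{equation}\label{eq:St}
A_n(t)=\Bigl(\frac{1+t}{2}\Bigr)^{n-1}P_n\Bigl(\frac{4t}{(1+t)^2}\Bigr).
\end{equation}
It is a form of the $\gamma$-expansion of Foata and Sch\"utzenberger \cite{FS}, and was refined in \cite{Br,SZ,Zh}, among other places.

Han, Mao and Zeng \cite{HMZ} found versions of \eqref{eq:St} for cyclic peaks. Given a weight $W$ on $\S_n$, put
\[
P_W(x,t,r)=\sum_{\sigma\in\S_n}W(\sigma)\,x^{\cpk\sigma}t^{\exc\sigma}r^{\fix\sigma},
\]
where the statistics are those of Section~\ref{sec:pre}. The identity in question is
\begin{equation}\label{eq:main}
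P_W(1,t,r)=\Bigl(\frac{1+xt}{1+x}\Bigr)^{n}
P_W\Bigl(\frac{(1+x)^2t}{(x+t)(1+xt)},\frac{x+t}{1+xt},\frac{(1+x)r}{1+xt}\Bigr).
\end{equation}
They proved it for $W=\alpha^{\nest}\beta^{\cros+\exc}$ \cite[Theorem 3.6]{HMZ}, and for $W=w^{\cyc}$ with $r=0$ \cite[Theorem 3.5]{HMZ}. Each result has a companion for shifted, or \emph{star}, statistics \cite[Theorems 3.1 and 3.4]{HMZ}. Cooper, Jones and Zhuang \cite{CJZ} proved \eqref{eq:main} for all class functions $W$, using the group action of Sun and Wang \cite{SW}.

These two kinds of weight have been hard to combine. The continued fractions of Sokal and Zeng \cite{SoZ} count cycles only after some crossing and nesting statistics are given up. Deb \cite{Deb} confined the loss to the cyclic valleys, and Deb and Sokal \cite{DS} observed that nothing is lost when $w=-1$. The recent $\gamma$-expansions of Xu and Zeng \cite{XZ} combine crossings and nestings with records and depth, but not with cycles.

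In this paper we show that the product of the two weights does not satisfy \eqref{eq:main}, and that a common generalization exists nevertheless. Let $T_\sigma$ be the standard basis of the Hecke algebra of $\S_n$. We prove \eqref{eq:main} for
\[
W(\sigma)=y^{\dep\sigma}\chi(T_\sigma),\qquad \chi\text{ any trace},
\]
and we prove the star companion in the same generality. The four theorems of \cite{HMZ} just quoted and the identity of \cite{CJZ} are special cases. We also compute the traces of the sum of the $T_\sigma$ over all permutations with a given coloured Motzkin path. For sums over certain Bruhat intervals, the analogous problem was treated in \cite{CHSS}.

Section~\ref{sec:pre} contains the definitions and two decomposition lemmas, and Section~\ref{sec:res} the results. Theorems~\ref{thm:main}, \ref{thm:colour} and \ref{thm:naive} are proved in Section~\ref{sec:conj} by exchanging letters in paths. Theorems~\ref{thm:star}, \ref{thm:walk} and \ref{thm:markov} are proved in Section~\ref{sec:ptr} by taking partial traces.

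\section{Background and preliminaries}\label{sec:pre}

\subsection{Permutation statistics and Motzkin paths}
The \emph{path} of $\sigma\in\S_n$ is the word $\s(\sigma)=s_1\cdots s_n$ given by
\begin{equation}\label{eq:path}
s_i=\begin{cases}
\U&\text{if }\sigma^{-1}(i)>i<\sigma(i)\quad\text{(cyclic valley)},\\
\D&\text{if }\sigma^{-1}(i)<i>\sigma(i)\quad\text{(cyclic peak)},\\
\Lb&\text{if }\sigma^{-1}(i)<i<\sigma(i)\quad\text{(double excedance)},\\
\Lr&\text{if }\sigma^{-1}(i)>i>\sigma(i)\quad\text{(double drop)},\\
\Ly&\text{if }\sigma(i)=i\quad\text{(fixed point)}.
\end{cases}
\end{equation}
The numbers of letters $\D,\Lb,\Lr,\Ly$ are $\cpk\sigma,\cda\sigma,\cdd\sigma,\fix\sigma$, and $\cyc\sigma$ is the number of cycles. The \emph{height} $h_i$ is the number of $\U$'s minus the number of $\D$'s in $s_1\cdots s_i$. Two words are \emph{equivalent} if they become equal when $\Lb$ and $\Lr$ are identified. As in \cite{HMZ}, let
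\begin{align*}
\nest_i\sigma&=\#\{j: j<i<\sigma(i)<\sigma(j)\text{ or }\sigma(j)<\sigma(i)\le i<j\},\\
\cros\sigma&=\#\{(i,j): j<i<\sigma(j)<\sigma(i)\text{ or }\sigma(i)<\sigma(j)\le i<j\},
\end{align*}
and $\nest=\sum_i\nest_i$. We call $p_i=\nest_i\sigma$ the \emph{label} of $s_i$. By the Foata--Zeilberger bijection \cite{FZ}, \cite[Section 4.2]{HMZ}, permutations correspond bijectively to labelled words with $h_i\ge0$, $h_n=0$ and
\begin{equation}\label{eq:labels}
0\le p_i\le h_{i-1}\ \text{ for }\U,\qquad p_i=h_{i-1}\ \text{ for }\Ly,\qquad 0\le p_i<h_{i-1}\ \text{ otherwise}.
\end{equation}
The \emph{depth} $\dep\sigma=\sum_{\sigma(i)>i}(\sigma(i)-i)=\sum_i h_{i-1}$ depends only on the equivalence class of the path. We have (see \cite{HMZ})
\begin{equation}\label{eq:inv}
\dep=\exc+\cros+\nest,\qquad \inv=\dep+\nest,
\end{equation}
where $\inv$ is the number of inversions.

\subsection{Hecke algebras and their traces}\label{sec:hecke}
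Let $q$ be a unit in a commutative ring, and let $\theta_i=(i,i+1)$. The Hecke algebra $H_n$ has basis $T_\sigma$ $(\sigma\in\S_n)$ and generators $T_i=T_{\theta_i}$, with
\[
T_i^2=(q-1)T_i+q,\qquad T_\sigma T_\pi=T_{\sigma\pi}\ \text{ if }\inv(\sigma\pi)=\inv\sigma+\inv\pi.
\]
We regard $H_h$ as a subalgebra of $H_n$ for $h\le n$. We write $\Theta\mapsto\Theta^+$ for the embedding $H_n\to H_{n+1}$ with $T_i^+=T_{i+1}$. For a word $\s$, let $T(\s)=\sum_{\s(\sigma)=\s}T_\sigma$.

A \emph{trace} is a linear form $\chi$ with $\chi(AB)=\chi(BA)$. We use the following examples; see \cite{GP}.
\begin{itemize}
\item The \emph{index character} is $T_\sigma\mapsto q^{\inv\sigma}$.
\item For $q=1$, the traces are the class functions on $\S_n$.
\item The \emph{Ocneanu trace} $\tau$ \cite{Jo} is defined on every $H_n$. We normalize it by $\tau(1)=1$ on $H_0$ and
\begin{equation}\label{eq:ocn}
\tau(\Theta^+)=w\,\tau(\Theta),\qquad \tau(T_1\Theta^+)=q\,\tau(\Theta).
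\end{equation}
The polynomial $\tau(T_\sigma)$ equals $w^{\cyc\sigma}$ at $q=1$ and $q^{\inv\sigma}$ at $w=1$.
\item For indeterminate $q$, let $\chi^\lambda$ $(\lambda\vdash n)$ be the irreducible characters, $\chi^{(n)}$ being the index character. We collect them in
$\ch\Theta=\sum_\lambda\chi^\lambda(\Theta)s_\lambda(\xi_1,\dots,\xi_N)$, where $s_\lambda$ is a Schur polynomial.
\end{itemize}
Over $\mathbb Z[q^{\pm1}]$, the quotient $H_n/[H_n,H_n]$ is spanned by one $T_\sigma$ from each conjugacy class \cite[Section 8.2]{GP}, and the character table on these elements is nonsingular. Hence an element with coefficients in $\mathbb Z[q^{\pm1}]$ that is killed by $\ch$ for $N\ge n$ is killed by every trace, over every ring.

Put $[h]_q=1+q+\dots+q^{h-1}$ and
\[
C_h=T_1\cdots T_h,\quad \oC_h=T_h\cdots T_1,\quad B_h=\sum_{j=0}^{h-1}C_j,\quad \oB_h=\sum_{j=0}^{h-1}\oC_j,
\]
with $C_0=\oC_0=1$. The braid relations and an induction on $h$ give
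\begin{gather}
C_hA=A^+C_h,\qquad A\oC_h=\oC_hA^+\qquad(A\in H_h),\label{eq:slide}\\
C_h\oC_h=q^h+(q-1)\sum_{j=1}^hq^{h-j}\,\oC_{j-1}^+T_1C_{j-1}^+.\label{eq:CC}
\end{gather}
Over $\mathbb Q(q)$, let $e_h$ be the idempotent proportional to $\sum_{\pi\in\S_h}T_\pi$. Then $T_ie_h=e_hT_i=qe_h$ for $i<h$, and
\begin{equation}\label{eq:e}
[h]_qe_h=\oB_he_{h-1}^+=\sum_{k=0}^{h-1}T_{h-k}\cdots T_{h-1}e_{h-1}.
\end{equation}

\subsection{The star variation}
For $\sigma\in\S_n$ let $\tilde\sigma=(n+1)\,\sigma(1)\cdots\sigma(n)\in\S_{n+1}$. This is the star companion $\sigma^*$ of \cite{HMZ}, with indices and values raised by one. Thus
\[
\cpk^*\sigma=\cpk\tilde\sigma-1,\qquad \fix^*\sigma=\fix\tilde\sigma,\qquad \cyc^*\sigma=\cyc\tilde\sigma.
\]
If $\s(\tilde\sigma)=s_1\cdots s_{n+1}$, we define
\[
T^*_\sigma=K_n\cdots K_1T_\sigma^+\in H_{n+1},\qquad
K_i=\begin{cases}T_i&\text{if }s_i\in\{\U,\Lr\},\\ 1&\text{if }s_i=\Ly,\\ qT_i^{-1}&\text{if }s_i\in\{\D,\Lb\},\end{cases}
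\]
and $T^*(\s)=\sum_{\s(\tilde\sigma)=\s}T^*_\sigma$.

The first case occurs when $\sigma^{-1}(i)\ge i$. So the index character sends $T^*_\sigma$ to $q^{n+\inv\sigma-\exc\sigma}$. At $q=1$, the element $T^*_\sigma$ is the permutation obtained from $\tilde\sigma$ by inserting its fixed points, in increasing order, into the arc $1\to n+1$. It has $\cyc^*\sigma-\fix^*\sigma$ cycles.

\subsection{Deleting an entry}
Suppose that $\s(\sigma)=\U^hs\bv$, where $s\ne\U$ is a letter. The entries $(i,\sigma(i))$ lying in $[h+1]^2$ are as follows: one entry $(j,h+1)$ with $j\le h$ if $s=\Lb$; one entry $(h+1,k)$ with $k\le h$ if $s=\Lr$; one of each kind if $s=\D$; and $(h+1,h+1)$ if $s=\Ly$. Delete them and standardize to get $\sigma'$.

\begin{lem}\label{lem:del}
For fixed $j$ and $k$, the map $\sigma\mapsto\sigma'$ is a bijection onto the permutations with path $\U^h\bv$ (with path $\U^{h-1}\bv$ if $s=\D$). It preserves the labels along $\bv$. For $s=\Lb,\Lr,\Ly,\D$, the element $T_\sigma$ equals, respectively,
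\[
\oC_hT_{\sigma'}^+C_{j-1},\qquad \oC_{k-1}T_{\sigma'}^+C_h,\qquad \oC_hT_{\sigma'}^+C_h,\qquad
\oC_h\bigl(\oC_{k-1}T_{\sigma'}^+C_{h-1}\bigr)^+C_{j-1}.
\]
\end{lem}
\begin{proof}
All positions and values above $h+1$ decrease by the same amount, and a deleted entry is never counted by $\nest_i$ for $i>h+1$. So the letters and labels of $\bv$ are kept, and reinsertion is the inverse map.

Suppose that $\pi(a)=b$ is a left-to-right minimum of a permutation $\pi$, and that $\pi'$ results from deleting it. This entry lies in exactly $a+b-2$ inversions, so $T_\pi=\oC_{b-1}T_{\pi'}^+C_{a-1}$. Apply this once, or twice if $s=\D$.
\end{proof}

Summing over $j$ and $k$, with $\Theta=T(\U^h\bv)$ and $\Theta_0=T(\U^{h-1}\bv)$, we get
\begin{equation}\label{eq:rec}
\begin{aligned}
T(\U^h\Lb\bv)&=\oC_h\Theta^+B_h,& T(\U^h\Lr\bv)&=\oB_h\Theta^+C_h,\\
T(\U^h\Ly\bv)&=\oC_h\Theta^+C_h,& T(\U^h\D\bv)&=\oC_h(\oB_h\Theta_0^+C_{h-1})^+B_h.
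\end{aligned}
\end{equation}

\begin{lem}\label{lem:delstar}
Let $h\ge1$, let $\bv$ be nonempty, and put $\Theta=T^*(\U^h\bv)$. For $h\ge2$ put $\Theta_0=T^*(\U^{h-1}\bv)$. Then
\begin{align*}
T^*(\U^h\Lr\bv)&=\oB_h\Theta^+C_h,\\
T^*(\U^h\Ly\bv)&=\oC_h(\Theta C_{h-1})^+,\\
T^*(\U^h\Lb\bv)&=q\,\oC_h\Theta^+T_1^{-1}B_{h-1}^+,\\
T^*(\U^h\D\bv)&=q\,\oC_h(\oB_h\Theta_0^+C_{h-1})^+T_1^{-1}B_{h-1}^+\qquad(h\ge2).
\end{align*}
\end{lem}
\begin{proof}
Apply the bijection of Lemma~\ref{lem:del} to $\tilde\sigma$, whose first entry is never deleted. In terms of $\sigma$, the deleted entry is $(h,k)$ with $k\le h$ for $\Lr$, it is $(h,h+1)$ for $\Ly$, and it is $(j,h+1)$ with $j<h$ for $\Lb$. Accordingly, $T_\sigma$ equals
\[
\oC_{k-1}T_{\sigma'}^+C_{h-1},\qquad \oC_hT_{\sigma'}^+C_{h-1},\qquad \oC_hT_{\sigma'}^+C_{j-1}.
\]
Write $T^*_\sigma=KT_\sigma^+$ and $T^*_{\sigma'}=K'T_{\sigma'}^+$. Then $K=MK_{h+1}\oC_h$ and $(K')^+=M\oC_h^+$, where $M=K_n\cdots K_{h+2}$ commutes with $H_{h+1}$.

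For $\Lr$ we have $K=(K')^+T_1$, and $KA^+=AK$ for $A\in H_h$. For $\Ly$ we have $K\oC_h^+=\oC_h(K')^+$. For $\Lb$ we have $K\oC_h^+=q\,\oC_h(K')^+T_1^{-1}$, because \eqref{eq:slide} gives $T_{h+1}\oC_h\oC_h^+=\oC_h\oC_h^+T_1$. The first three formulae follow.

For $\D$, first delete $(j,h+1)$ and compute as for $\Lb$. The new factor $K'$ still ends in $\oC_h$, and the other entry has become $(h-1,k)$ with $k\le h$. Delete it and compute as for $\Lr$.
\end{proof}

The set of permutations with path $\U^h\bv$ is stable under multiplication by $\S_h$ on both sides. In the star case the set of $\sigma$ is stable under $\S_h$ on the left and $\S_{h-1}$ on the right. Therefore
\begin{equation}\label{eq:sym}
T(\U^h\bv)=e_hT(\U^h\bv)e_h,\qquad T^*(\U^h\bv)=e_hT^*(\U^h\bv)e_{h-1}^+.
\end{equation}

\section{Main results}\label{sec:res}

\begin{thm}\label{thm:main}
For $n\ge1$ and every trace $\chi$ on $H_n$, identity \eqref{eq:main} holds with
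$W(\sigma)=y^{\dep\sigma}\chi(T_\sigma)$.
\end{thm}

For a trace $\chi$ on $H_{n+1}$, define
\[
P^*_\chi(x,t)=\sum_{\sigma\in\S_n}y^{\nest\sigma+\cros\sigma}\chi(T^*_\sigma)\,x^{\cpk^*\sigma}t^{\exc\sigma}.
\]

\begin{thm}\label{thm:star}
For $n\ge1$ and every trace $\chi$ on $H_{n+1}$,
\[
P^*_\chi(1,t)=\Bigl(\frac{1+xt}{1+x}\Bigr)^{n-1}P^*_\chi\Bigl(\frac{(1+x)^2t}{(x+t)(1+xt)},\frac{x+t}{1+xt}\Bigr).
\]
\end{thm}

\begin{remark}
By \eqref{eq:inv}, the index character gives the weights $(yq^2)^{\nest}(yq)^{\cros+\exc}$ and $q^n(yq^2)^{\nest}(yq)^{\cros}$. This recovers Theorems 3.6 and 3.1 of \cite{HMZ}. Taking $q=y=1$ and $\chi=w^{\cyc}$ recovers their Theorems 3.5 and 3.4. The case $q=y=1$ of Theorem~\ref{thm:main} is the identity of \cite{CJZ} for conjugacy classes.
\end{remark}

Theorem~\ref{thm:main} comes from a statement about single paths, which also holds for signed permutations. For a signed permutation $\sigma$ of $[n]$, define $\s(\sigma)$ by \eqref{eq:path} and $\exc\sigma=\#\{i\in[n]:\sigma(i)>i\}$, using the natural order of the integers.

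\begin{thm}\label{thm:colour}
Let $\mathcal W$ be $\S_n$ or the Coxeter group of type $B_n$ or $D_n$. Let $\chi$ be a trace on a Hecke algebra of $\mathcal W$ with invertible, possibly unequal, parameters. If $\s$ and $\s'$ are equivalent words, then $\chi(T(\s))=\chi(T(\s'))$.
\end{thm}

Let $G$ be a finite group with a $BN$-pair whose Weyl group is one of these groups. For $g\in G$, define $\sigma_g\in\mathcal W$ by $g\in B\sigma_gB$.

\begin{cor}\label{cor:GL}
For every conjugacy class $\mathcal C$ of $G$,
\[
\sum_{g\in\mathcal C}t^{\exc\sigma_g}r^{\fix\sigma_g}
=\sum_{g\in\mathcal C,\ \cda\sigma_g=0}t^{\exc\sigma_g}(1+t)^{\cdd\sigma_g}r^{\fix\sigma_g}.
\]
In particular, for $G=GL_n(\mathbb F_q)$ and every $j$,
\[
\sum_{g\in\mathcal C,\ \fix\sigma_g=j}t^{\exc\sigma_g}=\sum_k\gamma_k\,t^k(1+t)^{n-j-2k},
\]
where $\gamma_k$ counts the $g\in\mathcal C$ with $\fix\sigma_g=j$, $\exc\sigma_g=k$ and $\cda\sigma_g=0$.
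\end{cor}

We return to $\S_n$ and compute the traces of $T(\s)$. Let $\epsilon_1,\dots,\epsilon_N$ be the unit vectors of $\mathbb N^N$. For $a\in\mathbb N^N$ write $\eta_c=\eta_c(a)=\xi_cq^{a_c}$, and put
\[
u_c(a)=\xi_c[a_c]_q\prod_{b\ne c}\frac{\eta_c-\xi_b}{\eta_c-q\eta_b},\qquad
d_c(a)=\xi_c[a_c]_q\prod_{b\ne c}\frac{\eta_c-\xi_b}{\eta_c-\eta_b}.
\]
A \emph{walk of shape $\s$} is a walk in $\mathbb N^N$ from $0$ to $0$ whose steps and weights follow the letters of $\s$:
\begin{itemize}
\item $\U$ is a step from $a-\epsilon_c$ to $a$, for some $c$, with weight $u_c(a)$;
\item $\D$ is a step from $a$ to $a-\epsilon_c$, for some $c$, with weight $d_c(a)$;
\item $\Lb$ and $\Lr$ stay at $a$, with weight $\sum_c\xi_c[a_c]_q$;
\item $\Ly$ stays at $a$, with weight $\sum_c\eta_c(a)$.
\end{itemize}

\begin{thm}\label{thm:walk}
For every path $\s$ and every $N\ge1$, the polynomial $q^{-\dep\s}\ch T(\s)$ is the sum, over the walks of shape $\s$, of the product of the step weights.
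\end{thm}

For $N=1$ these are the Motzkin path weights for inversions found in \cite{SZ}. For $\s=\U\D$ and any $N$, the formula reads
$qs_2-s_{11}=q\sum_c\xi_c^2\prod_{b\ne c}(\xi_c-\xi_b/q)/(\xi_c-\xi_b)$.

For the Ocneanu trace the answer is a single product, even when most labels are prescribed.

\begin{thm}\label{thm:markov}
Fix a path $\s$, and fix labels $p_i$ satisfying \eqref{eq:labels} at all indices with $s_i\ne\U$. The sum of $\tau(T_\sigma)$ over the permutations with this path and these labels is
\[
q^{\dep\s}\prod_{s_i=\U}\bigl(w+q[h_{i-1}]_q\bigr)\prod_{s_i=\Ly}\bigl(w+q^{h_{i-1}}-1\bigr)\prod_{s_i\in\{\D,\Lb,\Lr\}}q^{p_i}.
\]
\end{thm}

Flajolet's theorem \cite{Fl} turns this into a continued fraction.

\begin{cor}\label{cor:J}
Let $g(s,h,p)$ be indeterminates, subject only to $g(\U,h,p)=g_h$ for all $p$. Then
\[
\sum_{n\ge0}z^n\sum_{\sigma\in\S_n}q^{-\dep\sigma}\tau(T_\sigma)\prod_{i=1}^ng(s_i,h_{i-1},\nest_i\sigma)
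=\cfrac1{1-b_0z-\cfrac{\lambda_1z^2}{1-b_1z-\cfrac{\lambda_2z^2}{1-\cdots}}}
\]
with
\begin{align*}
b_h&=(w+q^h-1)\,g(\Ly,h,h)+\sum_{p=0}^{h-1}q^p\bigl(g(\Lb,h,p)+g(\Lr,h,p)\bigr),\\
\lambda_h&=(w+q[h-1]_q)\,g_{h-1}\sum_{p=0}^{h-1}q^pg(\D,h,p).
\end{align*}
\end{cor}

\begin{remark}
At $q=1$ this is, up to notation, Deb's continued fraction with five families of indeterminates \cite{Deb}, in which nestings at cyclic valleys carry no weight. At $w=1$ each such nesting has weight $q$.
\end{remark}

The last theorem shows that one cannot simply multiply the two weights of \cite{HMZ}.

\begin{thm}\label{thm:naive}
Let $\alpha,\beta,w\in\mathbb C$ and $W=\alpha^{\nest}\beta^{\cros+\exc}w^{\cyc}$. Identity \eqref{eq:main} holds for $n\le7$. It holds for $n=8$ if and only if
\begin{equation}\label{eq:obs}
\beta\,w\,(w^2-1)(\alpha^2-\beta^2)=0,
\end{equation}
and in that case it holds for all $n$.
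\end{thm}

\section{Proofs using exchanges of letters}\label{sec:conj}

\subsection{Proof of Theorem~\ref{thm:colour}}
In all three types, $\theta_1,\dots,\theta_{n-1}$ are conjugate Coxeter generators, so they share one parameter $q$. Moreover, $\sigma\theta_i$ is longer than $\sigma$ exactly when $\sigma(i)<\sigma(i+1)$.

Fix $i<n$, and fix the letters at all positions other than $i$ and $i+1$. Multiplication by $\theta_i$ on either side preserves these letters. Give an integer the sign $-$, $0$ or $+$ according as it is less than $i$, belongs to $\{i,i+1\}$, or exceeds $i+1$. Let $Z_{ab|cd}$ be the sum of the $T_\sigma$ with the fixed letters for which
\[
\sigma(i),\ \sigma(i+1),\ \sigma^{-1}(i),\ \sigma^{-1}(i+1)\quad\text{have signs}\quad a,b,c,d,
\]
and put $[ab|cd]=\chi(Z_{ab|cd})$.

Right multiplication by $\theta_i$ exchanges $a,b$ and keeps $c,d$. Hence $Z_{ab|cd}T_i=Z_{ba|cd}$ if $a<b$, and $Z_{aa|cd}T_i=qZ_{aa|cd}$. Left multiplication acts on $c,d$ in the same way. Since $\chi(ZT_i)=\chi(T_iZ)$, we obtain, for $a<b$, $c<d$ and any sign $e$,
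\begin{equation}\label{eq:rules}
[ba|cd]=[ab|dc],\qquad [ba|ee]=q[ab|ee],\qquad [ee|ba]=q[ee|ab].
\end{equation}
Let $F(ss')$ be the value of $\chi(T(\s))$ when positions $i,i+1$ carry the letters $s,s'$. By \eqref{eq:path},
\begin{align*}
F(\U\Lb)&=[{+}{+}|{+}{-}]+[0{+}|{+}0],&F(\Lb\U)&=[{+}{+}|{-}{+}],\\
F(\U\Lr)&=[{+}{-}|{+}{+}]+[{+}0|0{+}],&F(\Lr\U)&=[{-}{+}|{+}{+}],\\
F(\Lb\D)&=[{+}{-}|{-}{-}]+[0{-}|{-}0],&F(\D\Lb)&=[{-}{+}|{-}{-}],\\
F(\Lr\D)&=[{-}{-}|{+}{-}]+[{-}0|0{-}],&F(\D\Lr)&=[{-}{-}|{-}{+}],\\
F(\Lb\Lr)&=[{+}{-}|{-}{+}],&F(\Lr\Lb)&=[{-}{+}|{+}{-}],\\
F(\Lb\Ly)&=[{+}0|{-}0],&F(\Ly\Lb)&=[0{+}|0{-}],\\
F(\Lr\Ly)&=[{-}0|{+}0],&F(\Ly\Lr)&=[0{-}|0{+}].
\end{align*}
By \eqref{eq:rules}, the two entries in each of the last three rows are equal. The terms containing $0$ agree in rows one and two, and also in rows three and four. Extend $F$ and $T(\cdot)$ linearly in each letter, and put $\Lambda=\Lb-\Lr$. Then
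\[
F(\Lambda\U)=q^{-1}F(\U\Lambda),\quad F(\Lambda\D)=qF(\D\Lambda),\quad F(\Lambda s)=F(s\Lambda)\ \ (s=\Lb,\Lr,\Ly).
\]
Thus $\chi(T(\bu\Lambda\bv))$ is a power of $q$ times $\chi(T(\bu\bv\Lambda))$. The latter vanishes, because $n$ is never a double excedance or a double drop. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:GL}}\label{sec:pfmain}
Put
\begin{equation}\label{eq:ab}
\mu=\frac{x+t}{1+x},\qquad \nu=\frac{1+xt}{1+x},\qquad\text{so that}\quad\mu+\nu=1+t.
\end{equation}
Since $\exc=\cpk+\cda$ and $n=2\cpk+\cda+\cdd+\fix$, identity \eqref{eq:main} says that
\begin{equation}\label{eq:main2}
\sum_\sigma W(\sigma)\,t^{\cpk\sigma}r^{\fix\sigma}\,t^{\cda\sigma}
=\sum_\sigma W(\sigma)\,t^{\cpk\sigma}r^{\fix\sigma}\mu^{\cda\sigma}\nu^{\cdd\sigma}.
\end{equation}
Consider an equivalence class of paths having $\ell$ letters in $\{\Lb,\Lr\}$. By Theorem~\ref{thm:colour}, its $2^\ell$ paths have the same total weight. So the class contributes the same multiple of $(1+t)^\ell$ to the left side and of $(\mu+\nu)^\ell$ to the right side. This proves Theorem~\ref{thm:main}.

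By Iwahori's theorem \cite[Section 8.4]{GP}, the elements $|B|^{-1}\sum_{g\in B\sigma B}g$ form the standard basis of a Hecke algebra inside $\mathbb C[G]$. The sum of the coefficients on $\mathcal C$ is a trace on $\mathbb C[G]$. By Theorem~\ref{thm:colour}, the number of $g\in\mathcal C$ with $\s(\sigma_g)=\s$ therefore depends only on the class of $\s$. Each class contains one word without $\Lb$, and Corollary~\ref{cor:GL} follows. \qed

\subsection{Proof of Theorem~\ref{thm:naive}}
If $w=0$ then $W=0$. If $\beta=0$, only the identity can have nonzero weight. So let $\beta\ne0$ and $\rho=\alpha/\beta$, which gives $W=\beta^{\dep}\rho^{\nest}w^{\cyc}$.

If $\rho^2=1$, then $W=(\rho\beta)^{\dep}\rho^{\inv}w^{\cyc}$, and Theorem~\ref{thm:main} applies with $q=1$. If $w^2=1$, then $W=w^n(w\beta)^{\dep}(w\rho)^{\nest}$. This is the case of the index character, extended to $\rho=0$ by continuity. Hence \eqref{eq:obs} implies \eqref{eq:main} for all $n$.

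Now let $Q(\s)=\sum_{\s(\sigma)=\s}\rho^{\nest\sigma}w^{\cyc\sigma}$. We build $\sigma$ from left to right, as Biane does \cite{Bi}. After step $i$ there are $h=h_i$ arcs $j\to\sigma(j)$ leaving $[i]$, and $h$ arcs entering it. Order each family by the endpoints in $[i]$. Following $\sigma$ from the $k$th entering arc leads to the $\pi(k)$th leaving arc, for some $\pi\in\S_h$.

Closing the $j$th arc of a family nests it inside exactly $j-1$ arcs of that family. So $\U$ appends a fixed point to $\pi$, and $\Ly$ contributes the factor $w\rho^h$. The letters $\Lb$ and $\Lr$ act on $\mathbb C[\S_h]$ by
\[
\pi\mapsto G_h\pi,\qquad \pi\mapsto\pi G_h^\vee,\qquad\text{where}\quad G_h=\sum_{j=1}^h\rho^{j-1}\theta_{h-1}\cdots\theta_j
\]
and $\vee$ inverts each permutation. For $h\le2$ these two maps coincide. Also, $\sigma\mapsto\sigma^{-1}$ preserves $\nest$ and $\cyc$, and exchanges all the letters $\Lb$ and $\Lr$. Hence $Q$ is constant on every class having at most one such letter at height $3$ or more. For $n\le8$ the only other class is that of $\U^3\Lb\Lb\D^3$. This proves \eqref{eq:main2} for $n\le7$.

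For the remaining class put $\Omega=\sum_{\pi\in\S_3}\rho^{\inv\pi}\pi=\Omega^\vee$ and $\varphi(\pi)=w^{\cyc\pi}$. The final letters $\D^3$ close both families in all possible orders, so they send $\pi$ to $\varphi(\Omega\pi\Omega)$. With $c=\theta_2\theta_1$ we have $G_3=c+\rho\theta_2+\rho^2$. Therefore
\[
\delta:=Q(\U^3\Lb\Lb\D^3)-Q(\U^3\Lb\Lr\D^3)=\varphi\bigl(\Omega^2G_3(c-c^{-1})\bigr).
\]
The linear characters vanish on this element. The character $\chi^{(2,1)}$ has coefficient $w(w^2-1)/3$ in $\varphi$. In its representation, $1+c+c^2=0$ and $\theta_1+\theta_2+\theta=0$, where $\theta=(1,3)$. So $\Omega$ acts as $(1-\rho^2)(1-\rho\theta)$.

The character $\chi^{(2,1)}$ vanishes on odd permutations. Since $\theta\theta_2=c$, the even part of $(1-\rho\theta)^2G_3$ is $(1-\rho^2)c+\rho^2(1+\rho^2)$. Finally, $\chi^{(2,1)}(c^2-1)=-3$ and $\chi^{(2,1)}(c-c^{-1})=0$. Thus
\[
\delta=-w(w^2-1)(1-\rho^2)^3.
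\]
The class has depth $15$. For $n=8$, the left side of \eqref{eq:main2} minus the right side is therefore $2\beta^{15}\delta\,t^3(\mu\nu-t)$. This is zero only if $\delta=0$. \qed

\begin{remark}
Among derangements of $[8]$, depth $15$ occurs only in this class. Setting $\rho=0$ above, the coefficient of $\alpha^0\beta^{15}$ in $P_W(1,t,0)$ is $wt^3(1+t)^2+2(w^3-w)t^4$. So coefficientwise $\gamma$-positivity fails for the product weight as well.
\end{remark}

\section{Proofs via partial traces}\label{sec:ptr}

Throughout this section $q$ is an indeterminate.

\subsection{Proof of Theorem~\ref{thm:markov}}
By the Foata--Zeilberger bijection, there are $h!$ permutations with path $\U^h\bv$ and given labels along $\bv$. They form one coset $\sigma\S_h$. Hence
\[
M_h(\bv)=q^{-\inv\sigma}\tau(T_\sigma e_h)
\]
depends only on $h$ and on the labelled word $\bv$.

For $h\ge1$, formulae \eqref{eq:ocn} and \eqref{eq:slide} give
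\[
\tau(e_h\oC_h\Theta^+)=\tau\bigl(\oC_{h-1}^+T_1(e_h\Theta)^+\bigr)=q\,\tau(\oC_{h-1}e_h\Theta)=q^h\tau(e_h\Theta).
\]
Likewise $\tau(e_h\Theta^+C_h)=q^h\tau(e_h\Theta)$. Expanding by \eqref{eq:CC} and \eqref{eq:e}, and treating each term in the same way, we get
\begin{align*}
\tau(e_h\oC_h\Theta^+C_h)&=\tau\bigl(C_h\oC_h(e_h\Theta)^+\bigr)=q^h(w+q^h-1)\,\tau(e_h\Theta),\\
[h]_q\,\tau(e_h\Theta^+)&=\tau\bigl(\oB_h(e_{h-1}\Theta)^+\bigr)=(w+q[h-1]_q)\,\tau(e_{h-1}\Theta).
\end{align*}
The first of these also holds for $h=0$. Lemma~\ref{lem:del} now shows that, whatever the label of the first letter,
\begin{gather*}
M_h(\Lb\bv)=M_h(\Lr\bv)=M_h(\bv),\qquad M_h(\Ly\bv)=q^{-h}(w+q^h-1)M_h(\bv),\\
M_h(\D\bv)=\frac{w+q[h-1]_q}{[h]_q}\,M_{h-1}(\bv).
\end{gather*}

Next let $\sigma$ have path $\U^{h+1}\bv$ and satisfy $\sigma(1)<\dots<\sigma(h+1)$. The permutation $\sigma\theta_{h+1-p}\cdots\theta_h$ has $p$ more inversions than $\sigma$, and has label $p$ at $h+1$. Writing $\U_p$ for the letter $\U$ with label $p$, we deduce from \eqref{eq:e} that
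\[
\sum_{p=0}^hq^pM_h(\U_p\bv)=[h+1]_qM_{h+1}(\bv).
\]
By \eqref{eq:inv}, $\tau(T_\sigma)=q^{\dep\s+\sum p_i}M_0(\s)$. Sum over the labels of the letters $\U$ from left to right, using the recurrences above. Each $\U$ starting at height $h$ is matched with a $\D$ starting at height $h+1$, and together they contribute $w+q[h]_q$. The formula follows. \qed

\subsection{A partial trace on words}
We use the seminormal representations of Hoefsmit and Ariki--Koike; see \cite{AK} and \cite[Theorem 4.1]{Ra}. Let $V_m$ be the $\mathbb Q(q,\xi_1,\dots,\xi_N)$-space whose basis is the set of words $\omega=c_1\cdots c_m$ over $[N]$. The \emph{content} of a word is its vector $a\in\mathbb N^N$ of multiplicities, and $V(a)$ is the span of the words of content $a$.

Put $y_i=\eta_{c_i}(a')$, where $a'$ is the content of $c_1\cdots c_{i-1}$. Define $Y_i\omega=y_i\omega$. Define $T_i\omega=q\omega$ if $c_i=c_{i+1}$, and otherwise
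\begin{equation}\label{eq:semi}
T_i\omega=\frac{(q-1)y_{i+1}}{y_{i+1}-y_i}\,\omega+\frac{qy_{i+1}-y_i}{y_{i+1}-y_i}\,\theta_i\omega.
\end{equation}
The cited theorem says that this is a representation of $H_m$ and that $T_iY_iT_i=qY_{i+1}$. Clearly $Y_j$ commutes with $T_i$ for $j\ne i,i+1$. At $q=1$, formula \eqref{eq:semi} permutes the words. So $V(a)$ has character $\sum_\lambda K_{\lambda a}\chi^\lambda$, where the $K_{\lambda a}$ are the Kostka numbers.

Let $\A_m$ be the algebra of content-preserving endomorphisms of $V_m$. It embeds in $\A_{m+1}$ by acting on the first $m$ letters, and it then commutes with $Y_{m+1}$. With $\Delta$ the Vandermonde product, put
\begin{equation}\label{eq:pi}
\pi_c(a)=\prod_{b\ne c}\frac{\eta_c-\eta_b/q}{\eta_c-\eta_b}=q^{1-N}\frac{\Delta(\eta(a+\epsilon_c))}{\Delta(\eta(a))}.
\end{equation}
Define $E_{m+1}:\A_{m+1}\to\A_m$ by
\[
E_{m+1}(X)_{\omega,\omega'}=\sum_c\pi_c(a)X_{\omega c,\,\omega'c}\qquad(\omega,\omega'\text{ of content }a).
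\]
It is a map of $\A_m$-bimodules. By \eqref{eq:pi},
\begin{equation}\label{eq:tr}
\tr_m(X):=E_1\cdots E_m(X)=q^{(1-N)m}\sum_{|a|=m}\frac{\Delta(\eta(a))}{\Delta(\xi)}\Tr\bigl(X|_{V(a)}\bigr),
\end{equation}
so $\tr_m$ is a trace on $\A_m$. Such conditional expectations are familiar from Markov traces on affine Hecke algebras \cite{OR,OP}. We verify the properties that we need.

\begin{lem}\label{lem:E}
The operator $E_{m+1}(Y_{m+1})$ acts on $V(a)$ as $\sum_c\eta_c(a)$. For $m\ge1$ and $X\in\A_m$,
\[
E_{m+1}(T_m)=q,\qquad E_{m+1}(T_m^{-1}XT_m)=E_m(X).
\]
\end{lem}
\begin{proof}
Fix $a$ with $|a|=m$, and let $\Phi(\zeta)=\prod_c(\zeta-\eta_c/q)/(\zeta-\eta_c)$. Its residue at $\eta_c$ is $(1-q^{-1})\eta_c\pi_c(a)$. Summing the residues gives the first claim.

Take a word of content $a$ ending in $b$, and append $c$. The corresponding diagonal entries of $T_m$ and $T_m^{-1}$ are
\[
\frac{(q-1)\eta_c}{\eta_c-\eta_b/q}\qquad\text{and}\qquad\frac{(1-q^{-1})\,\eta_b/q}{\eta_c-\eta_b/q},
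\]
also when $c=b$. So $E_{m+1}(T_m)$ is diagonal, and its entry is $q$ times the sum of the residues of $\Phi(\zeta)/(\zeta-\eta_b/q)$. That sum is $1$.

For the last claim, let $X$ be the matrix unit at $(\omega b,\omega'b')$, where both words have content $a$. Then $E_m(X)$ is $\delta_{bb'}\pi_b(a-\epsilon_b)$ times the matrix unit at $(\omega,\omega')$. Only two kinds of entries of $E_{m+1}(T_m^{-1}XT_m)$ can be nonzero.

The entry at $(\omega b,\omega'b')$ comes from the diagonal entries of $T_m^{\pm1}$. It equals
\[
(1-q^{-1})\,\eta_b\sum_c\operatorname*{Res}_{\zeta=\eta_c}\frac{\Phi(\zeta)}{(\zeta-\eta_b/q)(\zeta-\eta_{b'}/q)}.
\]
If $b\ne b'$ there is no other pole, and we get $0$. If $b=b'$, the pole at $\eta_b/q$ gives $\pi_b(a-\epsilon_b)$.

If $b=b'$ and $c\ne b$, the entry at $(\omega c,\omega'c)$ comes from the off-diagonal entries. With $v=\eta_b/q$ and $v'=\eta_c$, it equals
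\[
\pi_b(a-\epsilon_b+\epsilon_c)\,\frac{(v-qv')(v-v'/q)}{(v-v')^2}=\pi_b(a-\epsilon_b).\qedhere
\]
\end{proof}

Put $Y_j'=\oC_{j-1}Y_1\oC_{j-1}^{-1}$. By \eqref{eq:slide}, it commutes with $H_{j-1}$. Also $Y'_j=Y_jJ_j^{-1}$, where $J_j=q^{1-j}\oC_{j-1}C_{j-1}$ is the Jucys--Murphy element. For $X\in\A_h$ and $\Theta\in H_m$ with $m\ge h$, define
\[
\br X\Theta_h=\tr_m(XY'_{h+1}\cdots Y'_m\Theta).
\]

\begin{lem}\label{lem:ch}
We have $\br1\Theta_0=\ch\Theta$.
\end{lem}
\begin{proof}
Put $\beta(a)=\sum_c\binom{a_c}2$ and $\delta=(N-1,\dots,1,0)$. We have
\[
Y_1'\cdots Y_m'=Y_1\cdots Y_m(J_1\cdots J_m)^{-1}.
\]
The product $Y_1\cdots Y_m$ acts on $V(a)$ as $\xi^aq^{\beta(a)}$. The central element $J_1\cdots J_m$ acts on the irreducible module $\lambda$ as $q^{k(\lambda)}$, where $k(\lambda)=\beta(\lambda)-\sum_c(c-1)\lambda_c$. By \eqref{eq:tr}, the coefficient of $\chi^\lambda(\Theta)$ in $\br1\Theta_0$ is
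\begin{equation}\label{eq:coef}
q^{(1-N)m-k(\lambda)}\Delta(\xi)^{-1}\sum_aK_{\lambda a}\,\xi^aq^{\beta(a)}\Delta(\eta(a)).
\end{equation}
Since $\beta(a+b)=\beta(a)+\beta(b)+a\cdot b$, the sum is the image of $s_\lambda\Delta(\xi)$ under the linear map $\xi^b\mapsto q^{\beta(b)-\beta(\delta)}\xi^b$. If $\lambda$ has more than $N$ parts, this image and $s_\lambda$ are both zero. Otherwise $s_\lambda\Delta(\xi)$ is the alternant with exponents $\lambda+\delta$, and the map multiplies it by $q^{\beta(\lambda)+\lambda\cdot\delta}=q^{k(\lambda)+(N-1)m}$. So \eqref{eq:coef} equals $s_\lambda$.
\end{proof}

\begin{lem}\label{lem:rules}
Let $X\in\A_h$ and $A,B\in H_h$. Whenever both sides are defined,
\begin{subequations}
\begin{align}
\br X{A\Theta B}_h&=\br{BXA}\Theta_h,\qquad \br X\Theta_h=\br{XY'_{h+1}}\Theta_{h+1},\label{eq:r1}\\
\br X{\Theta^+}_h&=\br{E_h(C_{h-1}^{-1}XC_{h-1})}\Theta_{h-1},\label{eq:r2}\\
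\br X{\oC_h\Theta^+}_h&=q\,\br{\oC_{h-1}Y_1X}\Theta_h,\label{eq:r3}\\
\br X{\oC_h\Theta^+C_h}_h&=q^h\br{E_{h+1}(Y_{h+1})X}\Theta_h,\label{eq:r4}\\
\br X{\Theta^+C_h}_h&=q\,\br{XC_{h-1}Y_h'}\Theta_h.\label{eq:r5}
\end{align}
\end{subequations}
\end{lem}
\begin{proof}
Rule \eqref{eq:r1} is immediate. For \eqref{eq:r2}, let $\Theta\in H_m$ and $Z=Y'_h\cdots Y'_m\Theta$. We have $C_mY'_jC_m^{-1}=Y'_{j+1}$ for $j\le m$. So the left side is
\[
\tr_{m+1}(XC_mZC_m^{-1})=\tr_m\bigl(E_{m+1}(C_m^{-1}XC_m)Z\bigr).
\]
Now apply the last identity of Lemma~\ref{lem:E} $m-h+1$ times.

For the other rules, pass to index $h+1$ by \eqref{eq:r1} and apply \eqref{eq:r2}. Since $Y'_{h+1}\oC_hC_h=q^hY_{h+1}$, the three left sides become $\br{X'}\Theta_h$, where $X'$ equals, respectively,
\[
q^hE_{h+1}(C_h^{-1}Y_{h+1})X,\qquad q^hE_{h+1}(Y_{h+1})X,\qquad XE_{h+1}(Y'_{h+1}C_h).
\]
Finally use $E_{h+1}(T_h)=q$ together with
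\[
C_h^{-1}Y_{h+1}=q^{-1}Y_hT_hC_{h-1}^{-1},\quad Y_hC_{h-1}^{-1}=q^{1-h}\oC_{h-1}Y_1,\quad Y'_{h+1}C_h=C_{h-1}T_hY_h'.\qedhere
\]
\end{proof}

Let $|a|=h$. The idempotent $e_h$ has rank one on $V(a)$, because $K_{(h),a}=1$. The element $S_h=Y_1+\dots+Y_h$ acts on $V(a)$ as the scalar $\sum_c\xi_c[a_c]_q$, so it is central in $\A_h$. Since $e_hY_je_h=q^{j-1}e_hY_1e_h$, we have
\begin{equation}\label{eq:S}
[h]_q\,e_hY_1e_h=S_he_h.
\end{equation}
Let $\Pi_c$ be the projection onto the words ending in $c$, and put $\kappa_c(a)=\Tr(\Pi_ce_h|_{V(a)})$. Then $e_h\Pi_ce_h=\kappa_c(a)e_h$ on $V(a)$.

\begin{lem}\label{lem:kappa}
For $|a|=h\ge1$ we have $[h]_q\kappa_c(a)=q^hd_c(a)/\eta_c(a)$.
\end{lem}
\begin{proof}
This is clear if $h=1$ or $a_c=0$. Otherwise put $a'=a-\epsilon_c$ and $\eta'=\eta(a')$. By \eqref{eq:e}, $[h]_qe_h=e_{h-1}(1+[h-1]_qT_{h-1})e_{h-1}$. So \eqref{eq:semi} gives $[h]_q\kappa_c(a)=R(q\eta'_c)$, where
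\[
R(\zeta)=1+(q-1)[h-1]_q\sum_b\kappa_b(a')\frac{\zeta}{\zeta-\eta'_b}.
\]
By induction, $R(\zeta)=q^{h-1}\prod_b(\zeta-\xi_b)/(\zeta-\eta'_b)$: both sides are bounded at infinity, have the same residues, and equal $1$ at $\zeta=0$. Evaluating at $q\eta'_c=\eta_c(a)$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}
Write $\s=\bu\bv$, where $\bu$ ends at height $h$. We show by induction on the length of $\bu$ that
\[
\ch T(\s)=\br f{T(\U^h\bv)}_h,
\]
where $f\in\A_h$ acts on each $V(a)$ as a scalar $f(a)$. Lemma~\ref{lem:ch} starts the induction with $f=1$. By \eqref{eq:sym} and \eqref{eq:r1}, the left argument may always be multiplied on both sides by $e_h$. We now read the first letter of $\bv$, using \eqref{eq:rec}.

For $\Lb$ and $\Lr$, rules \eqref{eq:r3} and \eqref{eq:r5} replace $f$ by $q^h[h]_qe_hY_1e_hf$. By \eqref{eq:S} we may take $q^hS_hf$. For $\Ly$, rule \eqref{eq:r4} and Lemma~\ref{lem:E} multiply $f(a)$ by $q^h\sum_c\eta_c(a)$.

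For a letter $\U$ that arrives at height $h$, the new left argument is $e_hfY'_he_h=q^{1-h}e_hfY_he_h$. By Lemma~\ref{lem:kappa}, the new value at $a$ is
\[
\sum_cq^{-h}\eta_c(a)\kappa_c(a)f(a-\epsilon_c)=\sum_c\frac{d_c(a)}{[h]_q}f(a-\epsilon_c).
\]

For a letter $\D$ that leaves height $h$, apply \eqref{eq:r1}, \eqref{eq:r3} and \eqref{eq:r2} to $fe_h$. Since $\oC_{h-1}Y_1e_h=Y_he_h$, the new left argument is $q^h[h]_q^2E_h(Y_hfe_h)$. On $V(a)$, the diagonal block of $e_h$ on the words ending in $c$ is a multiple of $e_{h-1}$, and its trace shows that it is $\kappa_c(a)e_{h-1}$. So the step from $a$ to $a-\epsilon_c$ has weight
\[
q^{h-1}[h]_q^2\,\pi_c(a-\epsilon_c)\,\eta_c(a)\kappa_c(a)=q^{2h-1}[h]_q\,\pi_c(a-\epsilon_c)\,d_c(a).
\]

When $\bv$ is empty, we have expressed $\ch T(\s)$ as a sum over walks of shape $\s$. In each walk the factors $[h]_q^{\pm1}$ cancel, and the powers $q^h$ and $q^{2h-1}$ multiply to $q^{\dep\s}$. The walk is closed, so by \eqref{eq:pi} the product of $\pi_c(a-\epsilon_c)$ over its down steps equals the same product over its up steps. Since $\pi_c(a-\epsilon_c)d_c(a)=u_c(a)$, we obtain the stated weights. \qed

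\subsection{Proof of Theorem~\ref{thm:star}}
We first prove that, for all nonempty words $\bu,\bv$ and every trace $\chi$,
\begin{equation}\label{eq:starflip}
\chi(T^*(\bu\Lr\bv))=\chi(T^*(\bu\Lb\bv))+\chi(T^*(\bu\Ly\bv)).
\end{equation}
By Section~\ref{sec:hecke} it suffices to treat $\ch$. We may assume that every nonempty prefix of $\bu$ has positive height, since otherwise all three terms vanish. Let $h$ be the final height of $\bu$.

By Lemmas~\ref{lem:ch}, \ref{lem:delstar} and \ref{lem:rules}, and induction on the length of $\bu$, there is an $X\in\A_h$ such that
\[
\ch T^*(\bu\bv')=\br X{T^*(\U^h\bv')}_h\qquad\text{for every nonempty }\bv'.
\]
Put $e'=e_{h-1}^+$ and $\Theta=T^*(\U^h\bv)=e_h\Theta e'$. By \eqref{eq:sym} we may assume that $X=e'Xe_h$. Lemma~\ref{lem:delstar}, \eqref{eq:r5} and \eqref{eq:S} give
\[
\ch T^*(\bu\Lr\bv)=q[h]_q\br{XC_{h-1}Y'_he_h}\Theta_h=q^h\br{S_hX}\Theta_h.
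\]
Lemma~\ref{lem:delstar}, \eqref{eq:r3} and \eqref{eq:CC} give
\begin{align*}
\ch T^*(\bu\Lb\bv)&=q^2[h-1]_q\br{e'\oC_{h-1}Y_1T_1^{-1}X}\Theta_h\\
&=q^h[h-1]_q\br{e'T_1Y_1T_1^{-1}X}\Theta_h,\\
\ch T^*(\bu\Ly\bv)&=q\,\br{e'C_{h-1}\oC_{h-1}e'Y_1X}\Theta_h\\
&=q^h\br{e'\bigl(Y_1+(1-q^{-1})[h-1]_qT_1Y_1\bigr)X}\Theta_h.
\end{align*}
The terms with the factor $[h-1]_q$ are absent when $h=1$. Now
\[
T_1Y_1T_1^{-1}+(1-q^{-1})T_1Y_1=Y_2,\qquad [h-1]_q\,e'Y_2e'=e'(Y_2+\dots+Y_h)e'.
\]
So the last two traces add up to $q^h\br{S_hX}\Theta_h$, which proves \eqref{eq:starflip}.

Finally, fix the positions of $\U$ and $\D$ in $\s(\tilde\sigma)$. This fixes $k=\cpk^*\sigma$, and it fixes $\nest\sigma+\cros\sigma=\dep\sigma-\exc\sigma=\dep\tilde\sigma-n$. There remain $\ell=n-1-2k$ letters. If $j$ of them are $\Lb$ or $\Ly$, then $\exc\sigma=k+j$. By \eqref{eq:starflip}, the sum of $\chi(T_\sigma^*)\mu^j\nu^{\ell-j}$ over these $\sigma$ is $(\mu+\nu)^\ell$ times a quantity independent of $\mu$ and $\nu$. Comparing $(\mu,\nu)=(t,1)$ with the values \eqref{eq:ab}, as in Section~\ref{sec:pfmain}, proves the theorem. \qed

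\end{document}
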